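\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Ker}{\operatorname{Ker}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Pfaffian double mirrors by linear algebra]{Stringy $E$-functions of Pfaffian double mirrors by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Borisov and Libgober that dual Calabi-Yau linear sections of Pfaffian varieties have well-defined and equal stringy Hodge numbers. One double count accounts both for the contributions of the singular points and for the equality.
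\end{abstract}

\maketitle

\section{Introduction}

Two families of Calabi-Yau varieties are called double mirror if they have a common mirror family. Mirror symmetry predicts that such varieties have the same Hodge numbers or, if they are singular, the same stringy Hodge numbers in the sense of Batyrev \cite{Batyrev}. When the varieties are birational, this follows from motivic integration. Otherwise it has to be proved by different means.

\medskip
The best known non-birational example was found by R\o dland \cite{Rodland}. A generic seven-dimensional space of skew forms on $\CC^7$ cuts out a Calabi-Yau threefold in the Grassmannian $G(2,7)$, and the forms of rank four in this space, up to scaling, make up a second one. The two threefolds are derived equivalent \cite{BC,Kuznetsov06}.

\medskip
Kuznetsov \cite{Kuznetsov14} proposed the following extension. Let $V$ be a complex vector space of odd dimension $n\geq 5$, let $1\leq k\leq \frac12(n-3)$, and let $W\subset\Lambda^2V^\vee$ be a generic subspace of dimension $nk$, with annihilator $W^\perp\subset \Lambda^2V$. Then $X_W\subset \PP W^\perp$ is the locus of forms of rank at most $2k$, and $Y_W\subset\PP W$ is the locus of forms of rank at most $n-1-2k$. The subject of this paper is the following result of Borisov and Libgober \cite[Theorem 7.7]{BL}, whose case $k=1$ is \cite[Theorem 2.4]{BL}.

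\bigskip
{\bf Theorem \ref{main}.}
The stringy $E$-functions of $X_W$ and $Y_W$ are polynomials and are equal. Thus the stringy Hodge numbers of both varieties are defined, and
$$
h^{i,j}_{st}(X_W)=h^{i,j}_{st}(Y_W)\quad\text{for all } i,j.
$$

\bigskip
The proof in \cite{BL} has four stages. The discrepancies of a log resolution are found by comparing three expressions for a canonical class over a flag variety. The contributions of the singular points are found by a recursion in $n$ and $k$. A Cayley hypersurface then reduces the theorem to a formula for all hyperplane sections of a Pfaffian variety. This formula, which is the hardest part, is derived from a count of isotropic subspaces and several $q$-hypergeometric identities, including those of Heine and Jain. Han \cite{Han} has extended the theorem to subspaces $W$ of any dimension, and in a modified form to even $n$, along the same lines. Martin \cite{Martin} gave a direct calculation for $n=7$. The categorical counterpart of the theorem is due to Rennemo and Segal \cite{RS}.

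\medskip
We replace the last three stages by a single identity, Theorem \ref{duality}, which relates the rank stratifications of $W$ and $W^\perp$ for an \emph{arbitrary} subspace $W$. For $W=0$ it determines the contributions of the singular points, and for generic $W$ of dimension $nk$ it becomes Theorem \ref{main}. The identity comes from two elementary facts: a matrix and its transpose have the same rank, and a polynomial of degree $k$ is determined up to a scalar by $k$ roots. No $q$-series has to be summed. The first stage becomes short as well, because on the affine cone the discrepancies can be read off from the weight of a volume form. Apart from the basic properties of ordinary and stringy $E$-functions, we use only the normality of Pfaffian varieties, the Bertini theorems and adjunction.

\medskip
Several ingredients are taken from earlier work. The resolution is the one by complete skew forms \cite{Bertram,Thaddeus}, and the plan of finding local contributions inductively and summing them over rank strata is that of \cite{BL}. The analog of Theorem \ref{duality} over a finite field is known in coding theory. It is a form of the MacWilliams identities of Delsarte and Goethals \cite{DG}, see also \cite{FBG}, where it is obtained by means of generalized Krawtchouk polynomials. Our proof does not use these results. Its double count is of the kind used by Ravagnani \cite{Ravagnani} for rectangular matrices, and it is applied to the symplectic presentation of Pfaffian varieties that underlies \cite{Hori,RS}. The device of intersecting two flags in a space of functions is familiar from the theory of Leonard pairs \cite{Terwilliger}.

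\medskip
Section \ref{sec.def} fixes the notation and recalls stringy $E$-functions. In Section \ref{sec.res} we resolve the cone over a Pfaffian variety and express stringy $E$-functions in terms of local contributions. Section \ref{sec.dual} contains the identity for $W$ and $W^\perp$, and in Section \ref{sec.proof} we deduce Theorem \ref{main}. Section \ref{sec.last} comments on other dimensions of $W$ and $V$.

\section{Pfaffian double mirrors and their stringy Hodge numbers}\label{sec.def}

Let $V$ be a complex vector space of dimension $n=2m+1$. The spaces $\Lambda^2V$ and $\Lambda^2V^\vee$ have dimension $nm$ and are dual under $\langle x\wedge x',w\rangle=w(x,x')$. Their elements are skew forms on $V^\vee$ and on $V$ respectively. For a form $y$ of either kind we define $c(y)\in\{0,\ldots,m\}$ by
$$
\dim\Ker y=2c(y)+1.
$$
Thus $y$ has rank $2(m-c(y))$, and $c(y)=m$ only for $y=0$. The level sets of $c$ are the orbits of $GL(V)$. We put
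$$
C_l(V)=\{y\in\Lambda^2V:\ c(y)\geq l\}
$$
and denote the projectivization of this cone by $\Pf_l(V)\subseteq\PP\Lambda^2V$. The cone $C_l(V)$ is an irreducible normal variety \cite{KL}. This also follows from classical invariant theory, which identifies it with the quotient of $V\otimes\CC^{2m-2l}$ by $Sp(2m-2l)$.

\begin{definition}\label{XY}
Let $k,l\geq1$ with $k+l=m$. For a generic subspace $W\subset\Lambda^2V^\vee$ of dimension $nk$ we set
$$
X_W=\Pf_l(V)\cap\PP W^\perp,\qquad Y_W=\Pf_k(V^\vee)\cap\PP W.
$$
\end{definition}

Since $\dim W^\perp=nl$, replacing $(V,k,W)$ by $(V^\vee,l,W^\perp)$ exchanges the two varieties. The following theorem will be proved in Section \ref{sec.proof}.

\begin{theorem}\label{main}
The stringy $E$-functions of $X_W$ and $Y_W$ are polynomials and are equal. Thus the stringy Hodge numbers of both varieties are defined, and
$$
h^{i,j}_{st}(X_W)=h^{i,j}_{st}(Y_W)\quad\text{for all } i,j.
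$$
\end{theorem}

We recall the terms of this statement. The Hodge-Deligne polynomial $E(Z)\in\mathbb Z[u,v]$ of a complex variety is additive on locally closed decompositions and multiplicative on Zariski locally trivial fibrations \cite{DKh}. We write $q=uv=E(\CC)$.

Let $X$ be a normal variety with $K_X$ Cartier, and let $\pi:\widehat X\to X$ be a log resolution with $K_{\widehat X}=\pi^*K_X+\sum_{j\in I}\alpha_jD_j$ and all $\alpha_j\geq0$. For $J\subseteq I$ let $D_J^\circ$ be the set of points which lie on $D_j$ exactly for $j\in J$. By \cite{Batyrev}, the stringy $E$-function
\begin{equation}\label{Est}
E_{st}(X)=\sum_{J\subseteq I}E(D_J^\circ)\prod_{j\in J}\frac{q-1}{q^{\alpha_j+1}-1}
\end{equation}
is the same for all $\pi$. We allow the smooth divisors $D_j$ to be disconnected or empty, which does not affect the sum. If $X$ is projective and $E_{st}(X)$ is a polynomial, then $(-1)^{i+j}h^{i,j}_{st}(X)$ is defined as its coefficient at $u^iv^j$.

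\begin{definition}
For a function $f:\{0,\ldots,m\}\to\QQ(u,v)$ and a locally closed subset $A$ of $\Lambda^2V$ or $\Lambda^2V^\vee$ we write
$$
\int_Af=\sum_{c=0}^m f(c)\,E(\{y\in A:\ c(y)=c\}).
$$
\end{definition}

We will use the usual first step in the reduction of a skew form to normal form. Choose a basis $e_1,\ldots,e_n$ of $V$ and let $V'$ be the span of $e_3,\ldots,e_n$. A form $y\in\Lambda^2V$ whose coefficient $t$ at $e_1\wedge e_2$ is nonzero can be written uniquely as
\begin{equation}\label{chart}
y=t\big((e_1+a)\wedge(e_2+a')+z\big),\qquad a,a'\in V',\quad z\in\Lambda^2V'.
\end{equation}
Here $a,a',z$ are regular functions of $y$, and $c(y)=c(z)$, where $c(z)$ refers to the space $V'$ of dimension $n-2$. The following consequence is standard, compare \cite[Lemma 3.3]{Martin} and \cite[Section 3]{Han}.

\begin{lemma}\label{fibers}
Let $\varphi:Z\to\Lambda^2V$ be a $GL(V)$-equivariant morphism, and let $f(c)$ be the $E$-polynomial of its fiber over a form $y$ with $c(y)=c$. Then $E(\varphi^{-1}(A))=\int_Af$ for every locally closed $A\subseteq\Lambda^2V$.
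\end{lemma}

\begin{proof}
Consider the orbit of $y_0=e_1\wedge e_2+\cdots+e_{2r-1}\wedge e_{2r}$. Zariski locally on this orbit, repeated use of \eqref{chart} gives a basis $x_1,\ldots,x_n$ of $V$ which depends regularly on $y$ and satisfies $y=x_1\wedge x_2+\cdots+x_{2r-1}\wedge x_{2r}$. This is a morphism $y\mapsto\gamma(y)\in GL(V)$ with $\gamma(y)y_0=y$. The map $(y,p)\mapsto\gamma(y)p$, for $p\in\varphi^{-1}(y_0)$, is then a local trivialization of $\varphi$ over the orbit.
\end{proof}

\section{Log resolutions of Pfaffian cones}\label{sec.res}

In this section we fix $l\geq1$ and let $m\geq l$ vary. We write $k=m-l$, $C=C_l(V)$ and $P=\Pf_l(V)$. A prime marks the corresponding object for $V'$, with the same $l$.

\begin{lemma}\label{volume}
For $k\geq1$ the cone $C$ has dimension $k(2n-2k-1)$. Its canonical sheaf is freely generated by a form $\omega$ of weight $nk$, that is, the dilation $y\mapsto ty$ multiplies $\omega$ by $t^{nk}$.
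\end{lemma}

\begin{proof}
Let $y=e_1\wedge e_2+\cdots+e_{2k-1}\wedge e_{2k}$ and let $L$ be the span of $e_1,\ldots,e_{2k}$. The orbit of $y$ is open in $C$. Its tangent space $\mathfrak{gl}(V)y=L\wedge V$ is an extension of $L\otimes(V/L)$ by $\Lambda^2L$. This gives the dimension, and shows that the complement $C_{l+1}(V)$ of the orbit has codimension $2n-4k+1=4l+3$ in $C$.

An element $\gamma\in GL(V)$ which fixes $y$ preserves $L$. It has determinant $1$ on $L$, because it fixes $0\neq y^k\in\Lambda^{2k}L$. Hence its determinant on the tangent space is $(\det\gamma)^{2k}$. A volume element at $y$ therefore extends to a nowhere vanishing form $\omega$ on the orbit with $\gamma^*\omega=(\det\gamma)^{2k}\omega$ for all $\gamma\in GL(V)$. Since $C$ is normal, $\omega$ generates its canonical sheaf. A scalar $\lambda\in GL(V)$ dilates $C$ by $\lambda^2$ and multiplies $\omega$ by $\lambda^{2nk}$, so the weight is $nk$.
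\end{proof}

Let $\pi:\widehat C\to C$ be obtained by blowing up $C_m(V)=\{0\}$, then the proper preimage of $C_{m-1}(V)$, and so on, ending with that of $C_{l+1}(V)$. Denote by $D_m,\ldots,D_{l+1}$ the resulting exceptional divisors on $\widehat C$. The construction is $GL(V)$-equivariant. We check directly that it gives a log resolution; the discrepancies agree with \cite[Proposition 7.10]{BL}.

\begin{proposition}\label{resolution}
The map $\pi$ is a log resolution, and $D_j$ has discrepancy $\alpha_j=(2j+1)(j-l)-1$. Over the open set $t\neq0$ of \eqref{chart}, the map $\pi$ is the product of $\pi'$ with the identity of $\CC^*\times V'\times V'$, and $D_j$ corresponds to $D'_j$ for $j<m$.
\end{proposition}

\begin{proof}
We use induction on $m$. For $m=l$ the cone is a point and there is nothing to prove. Let $m>l$. If we allow $t$ to vanish in \eqref{chart}, then $(t,a,a',z)$ are coordinates on one of the standard charts of the blowup of $\Lambda^2V$ at the origin. The other charts are obtained by permuting the basis. For $j<m$ the proper preimage of $C_j(V)$ in this chart is $\CC\times V'\times V'\times C_j(V')$. So the remaining blowups affect only the last factor, and $\widehat C$ is covered by open sets
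$$
\CC\times V'\times V'\times\widehat C'
$$
on which $D_m$ is given by $t=0$ and the other $D_j$ are the preimages of the $D'_j$. By induction, this proves everything except the value of $\alpha_m$. Dilations act on the coordinate $t$ alone, so Lemma \ref{volume} gives $\pi^*\omega=t^{nk-1}dt\wedge\eta$ with a nonzero form $\eta$ independent of $t$. Thus $\alpha_m=nk-1$.
\end{proof}

\begin{definition}
The \emph{local contribution} of a form $y\in\Lambda^2V$ with $c(y)=c$ is
$$
S(c)=\sum_{J\subseteq\{l+1,\ldots,m\}}E\big(D_J^\circ\cap\pi^{-1}(y)\big)\prod_{j\in J}\frac{q-1}{q^{\alpha_j+1}-1}.
$$
\end{definition}

Clearly $S(c)=0$ for $c<l$ and $S(l)=1$. Every nonzero orbit meets the set $t\neq0$, so for $m>l$ Proposition \ref{resolution} gives
\begin{equation}\label{stable}
S(c)=S'(c)\qquad\text{for } c<m.
\end{equation}

\begin{proposition}\label{sections}
Let $k\geq1$. For a generic subspace $U\subseteq\Lambda^2V$ of any given dimension,
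\begin{equation}\label{section}
\int_US=S(m)+(q-1)E_{st}(P\cap\PP U).
\end{equation}
Moreover,
\begin{equation}\label{vertex}
\int_{\Lambda^2V}S=q^{nk}S(m).
\end{equation}
\end{proposition}

\begin{proof}
The blowup of $C$ at the origin is the total space of $\mathcal O_P(-1)$, and the later centers are pulled back from the base. Hence $\widehat C$ is the total space of a line bundle over the corresponding iterated blowup $\widehat P$ of $P$. The zero section is $D_m$, and the other $D_j$ are the preimages of the exceptional divisors of $\widehat P$. As $C\setminus\{0\}$ is locally $P\times\CC^*$, the map $\widehat P\to P$ is a log resolution with discrepancies $\alpha_j$, $l<j<m$.

Let $X=P\cap\PP U$ and let $\widehat X$ be its preimage in $\widehat P$. By the Bertini theorems, $X$ is normal \cite{Seidenberg} and meets every rank stratum in the expected dimension, while $\widehat X$ is smooth and transversal to all intersections of the exceptional divisors. By adjunction, $K_X$ and $K_{\widehat X}$ are obtained from $K_P$ and $K_{\widehat P}$ by adding the same multiple of the hyperplane class and restricting. So $K_X$ is Cartier, and $\widehat X\to X$ is a log resolution with the same discrepancies $\alpha_j>0$.

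Now $\pi^{-1}(U\setminus\{0\})$ is a $\CC^*$-bundle over $\widehat X$, compatibly with the strata, and it does not meet $D_m$. Lemma \ref{fibers}, applied to the maps $D_J^\circ\to\Lambda^2V$, turns \eqref{Est} into $(q-1)E_{st}(X)=\int_{U\setminus\{0\}}S$. This is \eqref{section}.

Finally, $\pi^{-1}(0)=D_m\cong\widehat P$ and $\alpha_m=nk-1$, so that
$$
S(m)=\frac{q-1}{q^{nk}-1}\,E_{st}(P).
$$
Together with \eqref{section} for $U=\Lambda^2V$, this gives \eqref{vertex}.
\end{proof}

\section{$E$-functions of a subspace and of its annihilator}\label{sec.dual}

This section is independent of the previous one, and $W$ is no longer assumed to be generic. By a function we mean a function $\{0,\ldots,m\}\to\QQ(u,v)$. Let $\kappa(c)=q^{2c+1}$, which is the $E$-polynomial of the kernel of a form. For $0\leq j\leq m$ put
\begin{equation}\label{bj}
b_j=\frac1{\sigma_j}\prod_{i=0}^{j-1}(\kappa-q^{2i+1}),
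\qquad
\sigma_j=\prod_{i=0}^{j-1}(q^{2j+1}-q^{2i+1}).
\end{equation}
Then $b_j(c)$ is the Gaussian binomial coefficient $\binom cj_{q^2}$. In particular, it is a polynomial in $q$ which does not depend on $m$, it vanishes for $c<j$, it equals $1$ for $c=j$, and $b_j(m)=b_{m-j}(m)$. Note also that
$$
\sigma_j=\prod_{i=1}^j(q^{2i}-1)\,q^{2i-1}=E(Sp(2j)),
$$
as one sees by choosing a symplectic basis one pair of vectors at a time.

\begin{definition}
A function $g$ is a \emph{transform} of a function $f$ if
\begin{equation}\label{transform}
q^{\dim W}\int_{W^\perp}f=\int_Wg\qquad\text{for every subspace } W\subseteq\Lambda^2V^\vee.
\end{equation}
\end{definition}

This condition is linear in the pair $(f,g)$ and depends on $V$ only through its dimension. To produce examples, consider for $0\leq j\leq m$ the equivariant map
$$
\mu_j:V^j\times V^j\to\Lambda^2V,\qquad \mu_j(x,x')=x_1\wedge x_1'+\cdots+x_j\wedge x_j'.
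$$
Let $N_j(c)$ be the $E$-polynomial of its fiber over a form $y$ with $c(y)=c$.

\begin{lemma}\label{count}
The function $q^{nj}\kappa^j$ is a transform of $N_j$.
\end{lemma}

\begin{proof}
Given $W$, consider the varieties
$$
A=\mu_j^{-1}(W^\perp),\qquad B=\{(x,w)\in V^j\times W:\ x_1,\ldots,x_j\in\Ker w\}.
$$
We have $E(A)=\int_{W^\perp}N_j$ by Lemma \ref{fibers}. We also have $E(B)=\int_W\kappa^j$, since $B$ is a vector bundle over each rank stratum of $W$.

Now project both varieties to $x\in V^j$. Their fibers over $x$ are the left and the right kernel of the bilinear pairing
$$
V^j\times W\to\CC,\qquad (x',w)\mapsto\sum_{i=1}^j w(x_i,x_i').
$$
Over the locus of $x$ where this pairing has rank $r$, the varieties $A$ and $B$ are therefore vector bundles of ranks $nj-r$ and $\dim W-r$. Summing over $r$, we get $q^{\dim W}E(A)=q^{nj}E(B)$.
\end{proof}

The space of functions has two natural flags. Let $\cP_j$ consist of the polynomials in $\kappa$ of degree at most $j$. Let $\cR_j$ consist of the functions supported on forms of rank at most $2j$, that is, vanishing for $c<m-j$. Both spaces have dimension $j+1$ for $-1\leq j\leq m$. A polynomial of degree at most $j$ with the $j$ distinct roots $\kappa(0),\ldots,\kappa(j-1)$ is unique up to a scalar, so
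\begin{equation}\label{line}
\cP_j\cap\cR_{m-j}\ \text{ is spanned by }\ b_j.
\end{equation}

The values of $\mu_j$ have rank at most $2j$. If $y$ has rank exactly $2j$, then $y\in\Lambda^2L$ for a unique $L\subset V$ of dimension $2j$, and $\mu_j^{-1}(y)$ is the set of bases of $L$ in which $y$ is standard. This set is a copy of $Sp(2j)$. Therefore
\begin{equation}\label{triangular}
N_j\in\cR_j,\qquad N_j(m-j)=\sigma_j\neq0,
\end{equation}
and $N_0,\ldots,N_j$ is a basis of $\cR_j$.

\begin{lemma}\label{flags}
Every function $f$ has a unique transform $Tf$. The operator $T$ is linear, and $T\cR_j=\cP_j$ and $T\cP_j=\cR_j$ for all $j$.
\end{lemma}

\begin{proof}
Existence follows from Lemma \ref{count}, since $N_0,\ldots,N_m$ span all functions. For uniqueness, suppose that $\int_Wg=0$ for all $W$. Then $W=0$ gives $g(m)=0$, and $W=\CC w$ gives $g(m)+(q-1)g(c(w))=0$ for each $w\neq0$, so $g=0$. Thus $T$ is well defined and linear, and $T\cR_j=\cP_j$ by Lemma \ref{count}.

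We may also apply \eqref{transform} to $V^\vee$ and $W^\perp$ in place of $V$ and $W$. This gives
$$
q^{nm-\dim W}\int_Wf=\int_{W^\perp}Tf,
$$
which says that $q^{nm}f$ is the transform of $Tf$. Hence $T^2=q^{nm}$, and $T\cP_j=T^2\cR_j=\cR_j$.
\end{proof}

\begin{theorem}\label{duality}
Let $k,l\geq0$ with $k+l=m$. For every subspace $W\subseteq\Lambda^2V^\vee$,
$$
q^{\dim W}\int_{W^\perp}b_l=q^{nk}\int_Wb_k.
$$
\end{theorem}

\begin{proof}
Since $b_l\in\cP_l\cap\cR_k$, Lemma \ref{flags} gives $Tb_l\in\cR_l\cap\cP_k$. By \eqref{line}, $Tb_l=\lambda b_k$ for a scalar $\lambda$. To find it, note that $\sigma_kb_l-N_k\in\cR_{k-1}$ by \eqref{triangular} and $b_l(l)=1$. Applying $T$, we get
$$
\lambda\sigma_kb_k-q^{nk}\kappa^k\in\cP_{k-1}.
$$
By \eqref{bj}, $\sigma_kb_k$ is monic of degree $k$ in $\kappa$, so $\lambda=q^{nk}$.
\end{proof}

\section{Equality of the stringy $E$-functions}\label{sec.proof}

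We now apply Theorem \ref{duality} twice, first to $W=0$ and then to the subspace of Definition \ref{XY}.

\begin{proposition}\label{local}
For $1\leq l\leq m$ the local contributions of the cone $C_l(V)$ are given by $S=b_l$.
\end{proposition}

\begin{proof}
We fix $l$ and use induction on $m$, the case $m=l$ being clear. Let $k=m-l\geq1$. By \eqref{stable} and the induction hypothesis, $\delta=S-b_l$ vanishes for $c<m$. Theorem \ref{duality} for $W=0$ reads
$$
\int_{\Lambda^2V}b_l=q^{nk}b_k(m)=q^{nk}b_l(m).
$$
Subtracting this from \eqref{vertex}, we obtain $\delta(m)=q^{nk}\delta(m)$. Hence $\delta(m)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{section} and Proposition \ref{local}, applied to $C_l(V)$ and to $C_k(V^\vee)$,
\begin{equation}\label{final}
\begin{split}
\int_{W^\perp}b_l&=b_l(m)+(q-1)E_{st}(X_W),\\
\int_{W}b_k&=b_k(m)+(q-1)E_{st}(Y_W).
\end{split}
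\end{equation}
The left hand sides are equal by Theorem \ref{duality}, because $\dim W=nk$. Since $b_l(m)=b_k(m)$, we conclude that $E_{st}(X_W)=E_{st}(Y_W)$. The first line of \eqref{final} can also be written as
$$
E_{st}(X_W)=\sum_{c=l}^{m-1}\binom cl_{q^2}\,E\big(\{\CC y\in\PP W^\perp:\ c(y)=c\}\big),
$$
and this is a polynomial in $u$ and $v$.
\end{proof}

\section{Comments}\label{sec.last}

We end with three remarks which are not needed for the proof.

\begin{remark}
The equations \eqref{final} hold for a generic $W$ of any dimension $d$. Theorem \ref{duality} then gives
$$
q^{nk}E_{st}(Y_W)-q^dE_{st}(X_W)=\frac{q^d-q^{nk}}{q-1}\binom mk_{q^2},
$$
which is Han's formula for odd $n$ \cite{Han}. The case $d=0$ is the formula of \cite[Theorem 7.12]{BL} for the Pfaffian variety itself. If instead $W$ is an arbitrary line, then Theorem \ref{duality} is the formula for hyperplane sections to which the appendix of \cite{BL} is devoted.
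\end{remark}

\begin{remark}
Over a field with $q$ elements, with numbers of points in place of $E$-polynomials, \eqref{transform} is the Poisson summation formula and $T$ is the Fourier transform. In these terms, Theorem \ref{main} holds because the local contributions of two dual Pfaffian cones are Fourier transforms of each other, up to a power of $q$.
\end{remark}

\begin{remark}
For even $n=2m$, put $\dim\Ker y=2c(y)$, $\kappa(c)=q^{2c}$ and $b_j(c)=\binom cj_{q^2}$. The argument of Section \ref{sec.dual} still applies, but the monic polynomial is now $q^{-k}\sigma_kb_k$, so that $Tb_l=q^{(n-1)k}b_k$. The volume form, however, still has weight $nk$. For the induction of Proposition \ref{local} to go through, one has to replace $\alpha_m=nk-1$ by $(n-1)k-1$, and in general $\alpha_j$ by $(2j-1)(j-l)-1$. These are the modified discrepancies suggested for $l=1$ in \cite[Section 6]{BL} and used for all $l$ in \cite{Han}.
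\end{remark}

\begin{thebibliography}{99}

\bibitem{Batyrev}
V. Batyrev, \emph{Stringy Hodge numbers of varieties with Gorenstein canonical singularities.} Integrable systems and algebraic geometry (Kobe/Kyoto, 1997), 1--32, World Sci. Publishing, River Edge, NJ, 1998.

\bibitem{Bertram}
A. Bertram, \emph{An application of a log version of the Kodaira vanishing theorem to embedded projective varieties.} Preprint alg-geom/9707001.

\bibitem{BC}
L. Borisov, A. C\u ald\u araru, \emph{The Pfaffian-Grassmannian derived equivalence.} J. Algebraic Geom. 18 (2009), no. 2, 201--222.

\bibitem{BL}
L. Borisov, A. Libgober, \emph{Stringy $E$-functions of Pfaffian-Grassmannian double mirrors.} Algebraic Geometry 6 (2019), no. 4, 486--515. Statements are numbered as in arXiv:1502.03702.

\bibitem{DKh}
V. Danilov, A. Khovanskii, \emph{Newton polyhedra and an algorithm for computing Hodge-Deligne numbers.} Math. USSR-Izv. 29 (1987), 279--298.

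\bibitem{DG}
P. Delsarte, J.-M. Goethals, \emph{Alternating bilinear forms over $GF(q)$.} J. Combin. Theory Ser. A 19 (1975), 26--50.

\bibitem{FBG}
I. Friedlander, T. Bouganis, M. Gadouleau, \emph{The MacWilliams identity for the skew rank metric.} arXiv:2210.16153.

\bibitem{Han}
Z. Han, \emph{Stringy Hodge numbers of Pfaffian double mirrors and Homological Projective Duality.} arXiv:2409.17449.

\bibitem{Hori}
K. Hori, \emph{Duality in two-dimensional $(2,2)$ supersymmetric non-Abelian gauge theories.} J. High Energy Phys. 2013, no. 10, 121.

\bibitem{KL}
H. Kleppe, D. Laksov, \emph{The algebraic structure and deformation of Pfaffian schemes.} J. Algebra 64 (1980), 167--189.

\bibitem{Kuznetsov06}
A. Kuznetsov, \emph{Homological projective duality for Grassmannians of lines.} arXiv:math/0610957.

\bibitem{Kuznetsov14}
A. Kuznetsov, \emph{Semiorthogonal decompositions in algebraic geometry.} arXiv:1404.3143.

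\bibitem{Martin}
N. Martin, \emph{The class of the affine line is a zero divisor in the Grothendieck ring: an improvement.} arXiv:1604.06703.

\bibitem{Ravagnani}
A. Ravagnani, \emph{Rank-metric codes and their duality theory.} arXiv:1410.1333.

\bibitem{RS}
J. V. Rennemo, E. Segal, \emph{Hori-mological projective duality.} arXiv:1609.04045.

\bibitem{Rodland}
E. R\o dland, \emph{The Pfaffian Calabi-Yau, its mirror, and their link to the Grassmannian $G(2,7)$.} Compositio Math. 122 (2000), no. 2, 135--149.

\bibitem{Seidenberg}
A. Seidenberg, \emph{The hyperplane sections of normal varieties.} Trans. Amer. Math. Soc. 69 (1950), 357--386.

\bibitem{Terwilliger}
P. Terwilliger, \emph{Two linear transformations each tridiagonal with respect to an eigenbasis of the other.} Linear Algebra Appl. 330 (2001), 149--203.

\bibitem{Thaddeus}
M. Thaddeus, \emph{Complete collineations revisited.} Math. Ann. 315 (1999), no. 3, 469--495.

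\end{thebibliography}
\end{document}
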